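\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
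\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A sharp coexistence criterion for competing branching random walks on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A red and a blue branching random walk evolve independently on $\Z^d$, and each site keeps the color that reaches it first. Suppose that the two speeds agree in some direction, with critical parameters $\theta_r$ and $\theta_b$. Ghosh and Jahnel proved coexistence when $\theta_r=\theta_b$. Under their assumptions, we show that red colors infinitely many sites as soon as $\theta_b\le3\theta_r$. For steps of finite range, with the red asymptotic shape inside the blue one, we find the exact threshold in every dimension. It is $\theta_r/\theta_b\ge(2\rho+2-d)/(d+2)$, where $\rho$ measures the order of contact of the shapes. The resulting criterion is necessary and sufficient unless there is a direction in which both speeds equal a common maximal step size. For $d\ge2$, equal shapes always permit coexistence, and they force it unless the shape is a polytope. For polytopes, we characterize almost-sure coexistence in the model of Deijfen and Vilkas, and show that it fails for identically distributed walks.

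\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60J80; Secondary: 60K35, 60D05}
\end{abstract}

\section{Introduction}\label{sec:intro}
A {\em branching random walk} (BRW) describes a population whose members reproduce independently and scatter their children at random. On $\Z^d$, the visited set grows linearly and has a convex {\em asymptotic shape}~\cite{Big76,Big78}. In one dimension the front is understood much more precisely. If $v$ is the speed and $\theta$ the critical exponential tilt, the right-most particle is typically near $vn-\frac{3}{2\theta}\log n$~\cite{ABR09,HS09,Aid13}, but at exceptional times it passes $vn-\frac1{2\theta}\log n$~\cite{HS09,AS14,Hu15}. In dimension $d$, the time needed to reach a distant location has a logarithmic delay with the factor $(d+2)/2$ in place of $3/2$. This goes back to G\"artner~\cite{Gar82} for the Fisher--KPP equation, and was proved for non-lattice BRWs, in probability and in a fixed direction, in~\cite{BCMZ24,BZ24}.

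Deijfen and Vilkas~\cite{DV23} let a red and a blue BRW compete for the sites of $\Z^d$. For independent walks, they showed that a color takes infinitely many sites if it is strictly faster in some direction, and finitely many if it is strictly slower in all directions. They asked whether {\em coexistence}, meaning that both colors take infinitely many sites, is possible for equal shapes, and whether it is almost sure for equal laws. Ghosh and Jahnel~\cite{GJ25} proved almost-sure coexistence when, in some direction, the walks have the same speed and the same finite critical parameter, $\theta_r=\theta_b$. They also constructed examples on $\Z$, with equal speeds and $\theta_b>3\theta_r$, in which red takes finitely many sites.

We study the whole borderline regime, in which the red shape lies inside the blue one and touches it. We obtain three results.
\begin{enumerate}
\item Under the assumptions of~\cite{GJ25}, equal speeds and $\theta_b\le3\theta_r$ suffice for red to take infinitely many sites. The constant $3$ is optimal.
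\item For steps of finite range we determine the exact threshold. It is $3$ on $\Z$, it is $d+2$ for a quadratic contact on $\Z^d$, and it disappears when the shapes touch along a curve. The only pairs excluded are those with a contact direction in which both speeds equal the maximal step size.
\item For equal shapes and $d\ge2$, we answer the questions of Deijfen and Vilkas under a second-moment assumption. Coexistence always has positive probability, and we determine when this probability is one.
\end{enumerate}
The threshold comes from a simple count. Blue reaches a site at distance $n$ with its typical logarithmic delay. Red does as well at that site with probability about $n^{-\frac{d+2}2(1-\theta_r/\theta_b)}$, and there are about $n^{d-\rho}$ sites at which it can try. To make this rigorous we prove a series test for early arrivals, a multidimensional relative of Hu's integral test~\cite{Hu15}. Its proof adapts the truncated second-moment method of A\"id\'ekon and Shi~\cite{AS14}, with a separate tilt for each target site. A similar gain from many directions appears in~\cite{Mal15}. As in~\cite{GJ25}, we turn probability bounds into almost-sure statements by restarting from a large early generation. The polytope case builds on Bramson's doubling mechanism~\cite{Bra78}.

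Section~\ref{sec:set} introduces the model and states the results, and Section~\ref{sec:proof} proves them.

\section{Setting and main results}\label{sec:set}
The red BRW starts from one particle at the origin, and the independent blue BRW from one particle at $\bb\in\Z^d$. In each time step, every particle is replaced by children whose displacements form an independent copy of a point process, $\Phi$ for red and $\Psi$ for blue. Let $T_r(x)$ and $T_b(x)$ be the first times at which the two walks visit $x$. The site $x$ belongs to the red set $R$ if $T_r(x)<T_b(x)$, and to the blue set $B$ if $T_b(x)<T_r(x)$. Ties are resolved by any rule. By symmetry, we state most results for $R$ only.

For a point process $\Xi=\sum_{j=1}^N\boldsymbol\delta_{\xi_j}$ on $\Z^d$, put
\[
\mu(z):=\E[\Xi(\{z\})],\qquad \kappa(\lambda):=\log\sum_z\mu(z)\e^{\ip\lambda z},\qquad v(\be):=\inf_{\theta>0}\frac{\kappa(\theta\be)}{\theta}.
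\]
A {\em direction} is a unit vector $\be$, and $v(\be)$ is the speed of the BRW projected on $\be$. Let $\theta(\be)$ be the minimizer, with $\theta(\be)=\infty$ if there is none. The indices $r$ and $b$ refer to $\Xi=\Phi$ and $\Xi=\Psi$.

We use two sets of conditions. The first is that of~\cite{GJ25} and concerns one direction $\be$.
\begin{itemize}[leftmargin=1.5cm]
\item[{\bf (A1)}] $N\ge1$ almost surely, $\P(N>1)>0$, and the $\ip{\xi_j}\be$ are not almost surely all equal to one constant.
\item[{\bf (A2)}] $\theta(\be)<\infty$, $v(\be)>0$, and $\kappa(t\be)<\infty$ for all $t$ in a neighborhood of $[0,\theta(\be)]$.
\item[{\bf (A3)}] With $V_j:=\theta(\be)(v(\be)-\ip{\xi_j}\be)$, $W:=\sum_j\e^{-V_j}$ and $\overline W:=\sum_j(V_j)_+\e^{-V_j}$, both $\E[W\log_+^2W]$ and $\E[\overline W\log_+\overline W]$ are finite.
\end{itemize}
The second describes walks of finite range, as in~\cite{DV23}, but allows dependence between siblings.
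\begin{itemize}[leftmargin=1.5cm]
\item[{\bf (B1)}] $N\ge1$ almost surely, $\P(N>1)>0$, and $\E[N^2]<\infty$.
\item[{\bf (B2)}] The support $K$ of $\mu$ is finite, and $v(\be)>0$ for every direction $\be$.
\end{itemize}
Under {\bf (B1)--(B2)}, $v$ is the support function of the asymptotic shape
\[
\calA:=\{y\in\R^d\colon\ip\lambda y\le\kappa(\lambda)\text{ for all }\lambda\}\subseteq\conv K .
\]
The origin is interior to $\calA$. Hence the group $L$ generated by $K$ has full rank, and each of its elements is a sum of elements of $K$.

Let $F(\be)$ be the set of maximizers of $\ip\cdot\be$ in $K$. The function $\theta\,\partial_\theta\kappa(\theta\be)-\kappa(\theta\be)$ increases from $-\log\E[N]$ to $-\log\mu(F(\be))$, so there are two kinds of directions. If $\mu(F(\be))<1$, then $\theta(\be)<\infty$ and {\bf (A1)--(A3)} hold, and we call $\be$ {\em regular}. The regular directions form an open set on which $v$ and $\theta$ are analytic. If $\mu(F(\be))\ge1$, then $\theta(\be)=\infty$ and $v(\be)=\max_{z\in K}\ip z\be$, and we call $\be$ {\em saturated}.

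\subsection{Coexistence}
Our first result needs no assumption beyond those of~\cite{GJ25}.

\begin{theorem}[One direction]\label{thm:proj}
Let $\Phi$ and $\Psi$ satisfy {\bf (A1)--(A3)} in a direction $\be$ with $v_r(\be)=v_b(\be)$. If $\theta_b(\be)\le3\theta_r(\be)$, then $R$ is almost surely infinite. If the inequality is strict, then almost surely, for all large $s$, there is $x\in R$ with $s\le\ip x\be\le5s$.
\end{theorem}

Thus coexistence is almost sure whenever $\theta_r(\be)/\theta_b(\be)\in[1/3,3]$. The main theorem of~\cite{GJ25} treats the ratio $1$, and finds both colors in the wider slabs $s\le\ip x\be\le s^{1+\eps}$.

For the rest of this section, both walks satisfy {\bf (B1)--(B2)}. Suppose that $\calA_r\subseteq\calA_b$, so that $g:=v_b-v_r\ge0$. We call $\be$ a {\em contact direction} if $g(\be)=0$. If such a direction is regular for both colors, then $g$ is analytic near $\be$. By resolution of singularities (see~\cite[Chapter~7]{AGV88} or~\cite{Gre10}), there are then $\rho(\be)\ge0$ and an integer $k\ge0$ such that, for every sufficiently small neighborhood $U$ of $\be$ in the unit sphere,
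\begin{equation}\label{eq:rho}
\sigma(\{\be'\in U\colon g(\be')\le\eps\})\asymp\eps^{\rho(\be)}|\log\eps|^k\qquad\text{as }\eps\downarrow0 .
\end{equation}
Here $\sigma$ is the surface measure, or the counting measure if $d=1$. The exponent $\rho(\be)$ is the real log canonical threshold of $g$ at $\be$, and it is zero if $g$ vanishes identically near $\be$.

A contact direction is {\em favorable} if either $\theta_b(\be)<\theta_r(\be)=\infty$, or it is regular for both colors and
\begin{equation}\label{eq:crit}
\frac{\theta_r(\be)}{\theta_b(\be)}\ \ge\ \frac{2\rho(\be)+2-d}{d+2}.
\end{equation}

\begin{theorem}[Coexistence]\label{thm:coex}
If $\calA_r\not\subseteq\calA_b$, or if $\calA_r\subseteq\calA_b$ and some contact direction is favorable, then $R$ is almost surely infinite.
\end{theorem}
The first alternative is due to~\cite{DV23} and is included for completeness.

\begin{remark}
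If $d=1$, then $\rho=0$ and~\eqref{eq:crit} reads $\theta_b\le3\theta_r$. If $g$ has a non-degenerate minimum at $\be$, then $\rho=(d-1)/2$ and it reads $\theta_b\le(d+2)\theta_r$. If $d=2$ and $g$ vanishes to order $2k$, it reads $\theta_b\le4k\theta_r$. If $\be$ is not isolated among the contact directions, then $\rho\le(d-2)/2$, as shown in the proof of Lemma~\ref{lem:contact}, and~\eqref{eq:crit} always holds.
\end{remark}

\begin{cor}[Equal shapes]\label{cor:equal}
Let $d\ge2$ and $\calA_r=\calA_b$. If this shape is not a polytope, then coexistence is almost sure. If it is a polytope and $\bb\ne0$, then coexistence has positive probability.
\end{cor}

\subsection{Non-coexistence}
The next theorem is the converse of Theorem~\ref{thm:coex}. We assume that $L_b=\Z^d$, since blue never visits a site outside $\bb+L_b$.

\begin{theorem}[Non-coexistence]\label{thm:noncoex}
Let $L_b=\Z^d$ and $\calA_r\subseteq\calA_b$, and suppose that no contact direction is saturated for both colors. If no contact direction is favorable, then
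\[
\P(R\text{ is finite})=\P(B\text{ is infinite})=1 .
\]
\end{theorem}
In particular, the constant $3$ in Theorem~\ref{thm:proj} cannot be increased.

\begin{example}
Take the binary BRW with independent steps uniform on the origin and its $2d$ neighbors. All its directions are regular. Fix $k\ge2$, and let one blue generation consist of $k$ generations of this walk.
\begin{enumerate}[label=(\roman*)]
\item Let red be the original walk with the first coordinate of each step multiplied by $k$. The shapes touch only on the first axis, quadratically and with $\theta_b=k\theta_r$. So $R$ is infinite if and only if $k\le d+2$.
\item Let red be the original walk with each step multiplied by $k$. The shapes are equal, and again $\theta_b=k\theta_r$. So $R$ is infinite if and only if $d\ge2$ or $k\le3$.
\end{enumerate}
\end{example}

It remains to treat equal shapes for which all directions are saturated. For $d\ge2$, this is exactly the polytope case of Corollary~\ref{cor:equal}. We work in the model of~\cite{DV23} and say that a walk has {\em independent steps} if its displacements are i.i.d.\ and independent of $N$. If a saturated direction $\be$ exposes a vertex, that is, $F(\be)=\{z\}$, put
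\[
\Delta(\be):=\min_{z'\in K\setminus\{z\}}\ip{z-z'}\be\quad\text{if }\mu(z)=1,\qquad\qquad\Delta(\be):=0\quad\text{if }\mu(z)>1 .
\]

\begin{theorem}[Polytopes]\label{thm:poly}
Let both walks have independent steps, let $L_b=\Z^d$, and suppose that $\calA_r=\calA_b=\conv K_r=\conv K_b$. Then $R$ is almost surely infinite if and only if $\Delta_r(\be)<\Delta_b(\be)$ for some direction $\be$ that exposes a vertex.
\end{theorem}

Together with Theorem~\ref{thm:proj}, this settles the symmetric case.

\begin{cor}[Equal laws]\label{cor:sym}
Let $\Phi$ and $\Psi$ have the same law, with independent steps and $L=\Z^d$. Then coexistence is almost sure if and only if $\mu(z)<1$ for some vertex $z$ of $\conv K$.
\end{cor}

\begin{remark}
For simple random walk steps, $d\ge2$, $\bb\neq0$ and $N=2d$, the two corollaries give $0<\P(R\text{ is infinite})<1$. So the zero--one law contained in Theorems~\ref{thm:coex} and~\ref{thm:noncoex} can fail if a contact direction is saturated for both colors. Apart from the setting of Theorem~\ref{thm:poly}, we do not classify the pairs that have such a direction and no favorable one.
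\end{remark}

\section{Proofs}\label{sec:proof}
Statements without a color index concern a single BRW started at the origin. A particle $u$ has generation $|u|$ and position $S_u$, and $\calF_n$ is generated by the first $n$ generations. Once a direction $\be$ is fixed, we write $v=v(\be)$, $\theta=\theta(\be)$ and $M_n:=\max_{|u|=n}\ip{S_u}\be$. The constants $c,C>0$ may change from line to line.

We use three standard facts. First, $M_n/n\to v$ almost surely~\cite{Big76}. Second, the maximal inequality for the additive martingale gives
\begin{equation}\label{eq:mart}
\P\big(\exists u\colon\ip\lambda{S_u}-|u|\kappa(\lambda)>a\big)\le\e^{-a}\qquad\text{whenever }\kappa(\lambda)<\infty .
\end{equation}
Third, since the genealogy is supercritical and cannot die out, almost surely
\begin{equation}\label{eq:growth}
\text{generation $k$ has at least $\e^{ck}$ particles for all large $k$.}
\end{equation}

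\subsection{Proofs for coexistence}
We begin with the projected walks. Under {\bf (A1)--(A3)}, the process $V(u):=\theta(v|u|-\ip{S_u}\be)$ is in the boundary case and satisfies the assumptions of~\cite{AS14,Hu15}. By~\cite[Theorem~1.1]{Hu15} with $f(n)=\log\log n$, and by~\cite[Lemma~6.3]{AS14}, we have
\begin{gather}
M_n\ge vn-\tfrac1{2\theta}(\log n-2\log\log n)\quad\text{infinitely often, almost surely},\label{eq:hu}\\
\liminf_{n\uparrow\infty}\P\big(\exists k\in[n,2n]\colon M_k\ge vk-\tfrac1{2\theta}\log n-C\big)>0 .\label{eq:as}
\end{gather}

\begin{lem}\label{lem:max}
Under {\bf (A1)--(A3)}, for all $n\ge2$ and $s\ge0$,
\[
\P\Big(\max_{k\le n}M_k\ge vn-\tfrac3{2\theta}\log n+\tfrac s\theta\Big)\le\frac1n+C(\log n)^2\e^{-s}.
\]
\end{lem}
\begin{proof}
By~\eqref{eq:mart}, outside an event of probability $1/n$, all particles have $V(u)\ge-\log n$. A particle of generation $n-j$ above the stated level has $V(u)\le\frac32\log n-s-\theta vj$, which forces $j\le C\log n$. A centered walk with finite variance stays above $-a$ for $k$ steps and ends in $[t,t+1]$, $t\ge-a$, with probability at most $C(1+a)(1+a+t)k^{-3/2}$; see~\cite[Section~2.2]{Hu15}. By the many-to-one formula, the expected number of such particles whose ancestors all have $V\ge-\log n$ is therefore at most $C(\log n)^2\e^{-s-\theta vj}$. Now sum over $j$.
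\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
If $M_n^{(r)}>\max_{k\le n}M_k^{(b)}$, then the site of the leading red particle at time $n$ belongs to $R$. Since $1/\theta_r\le3/\theta_b$, by~\eqref{eq:hu} there are almost surely infinitely many $n$ with
\[
M_n^{(r)}\ge vn-\tfrac3{2\theta_b}\log n+\tfrac3{\theta_b}\log\log n .
\]
These times depend only on red. By Lemma~\ref{lem:max}, the conditional probability that blue has reached this level by time $n$ is $O(1/\log n)$; the starting point $\bb$ affects only the constant. Hence red leads at infinitely many of these times, and $R$ is infinite because $v>0$.

Now let $\frac1{2\theta_r}<a<\frac3{2\theta_b}$, and put $n=2^j$ and $k=\lceil\delta\log n\rceil$. By~\eqref{eq:growth}, and by~\eqref{eq:mart} with $\lambda$ a small negative multiple of $\be$, almost surely for large $j$ the red generation $k$ has at least $n^{c\delta}$ particles, all with projection at least $-Ck$. Apply~\eqref{eq:as} to each of them. If $\delta$ is small, the Borel--Cantelli lemma gives, for all large $j$, a first time $n_j\in[n,2n+k]$ with $M^{(r)}_{n_j}\ge vn_j-a\log n_j$. Given red, blue has reached this level by time $n_j$ with probability at most $Cn^{-c}$, which is summable in $j$. So for all large $j$ there is a red site with projection $(v+o(1))n_j$. Choosing $j$ with $v2^j\in[1.1s,2.2s)$ finishes the proof.
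\end{proof}

From now on we assume {\bf (B1)--(B2)}. Put
\[
\beta:=\frac{d+2}2,\qquad \|x\|:=\inf\{t>0\colon x\in t\calA\}=\max_{\be}\frac{\ip x\be}{v(\be)} .
\]
The gauge $\|\cdot\|$ is subadditive and comparable to the Euclidean norm $|\cdot|$, but need not be symmetric.

For regular $\be$, the point $y(\be):=\nabla\kappa(\theta(\be)\be)$ is the unique maximizer of $\ip\cdot\be$ on $\calA$. Near this point, $\partial\calA$ is the zero set of the Legendre transform of $\kappa$, which is analytic with positive definite Hessian. So $\partial\calA$ is analytic and positively curved there, and $y(\cdot)$ is a local analytic diffeomorphism. A closed cone $\calC$ is {\em regular} if every non-zero $x\in\calC$ has $x/\|x\|=y(\be)$ for a regular $\be$. We then put
\[
\lambda_x:=\theta(\be)\be,\qquad\gamma_x:=\kappa(\lambda_x)=\theta(\be)v(\be),\qquad\text{so that}\qquad\ip{\lambda_x}x=\gamma_x\|x\| .
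\]
Both $\lambda_x$ and $\gamma_x$ are analytic and homogeneous of degree zero. A bounded shift of $x$ changes $\|x\|$ and $\gamma_x\log|x|$ by $O(1)$, so the estimates below also apply to the blue walk started at $\bb$.

We state three supporting results and prove them at the end of the subsection.

\begin{prop}[Early arrivals]\label{prop:early}
Let $\calC$ be a regular cone and $A>0$.
\begin{enumerate}[label=(\alph*)]
\item For all large $x\in\calC\cap\Z^d$ and all real $\ell\le A\log|x|$,
\[
\P(T(x)\le\|x\|+\ell)\le|x|^{-d-1}+C(\log|x|)^2|x|^{-\beta}\e^{\gamma_x\ell}.
\]
\item Let $\Gamma\subseteq\calC\cap L\setminus\{0\}$, and let $\ell\colon\Gamma\to\R$ tend to infinity with $\ell(x)\le A\log|x|$. If $\sum_{x\in\Gamma}|x|^{-\beta}\e^{\gamma_x\ell(x)}=\infty$, then almost surely $T(x)\le\|x\|+\ell(x)$ for infinitely many $x\in\Gamma$.
\end{enumerate}
\end{prop}

In a saturated direction, the {\em lag} $v|u|-\ip{S_u}\be$ of a particle is non-decreasing along lines of descent.

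\begin{lem}\label{lem:sat}
Let $\be$ be saturated.
\begin{enumerate}[label=(\alph*)]
\item Almost surely, for all large $n$, we have $M_n\ge vn-a$ whenever some generation $k\le n$ contains $n^2$ particles of lag at most $a$.
\item For all $A,\eps>0$ there is $D$ such that almost surely, for all large real $n$, generation $\lceil D\log n\rceil$ contains at least $n^A$ particles of lag at most $\eps\log n$.
\end{enumerate}
\end{lem}

When $\calA_r\subseteq\calA_b$, put $h(x):=\|x\|_r-\|x\|_b\ge0$ and
\[
\nu_\calC(n,a):=\#\{x\in\calC\cap L_r\colon n\le|x|<2n,\ h(x)\le a\}.
\]

\begin{lem}\label{lem:contact}
Let $\be$ be a contact direction that is regular for both colors. Put $\rho=\rho(\be)$ and $y=y_r(\be)$, which equals $y_b(\be)$. For every sufficiently narrow circular cone $\calC$ around $y$ there is $a_0$ such that, for every $A>0$ and large $n$,
\[
\nu_\calC(n,a_0)\ge cn^{d-\rho}\qquad\text{and}\qquad\nu_\calC(n,A\log n)\le n^{d-\rho+o(1)} .
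\]
Moreover, $\rho\le(d-1)/2$. If $\rho>(d-2)/2$, then there is $D$ such that $h(\omega)\ge c\,|\omega-y/|y||^D$ for all unit vectors $\omega\in\calC$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:coex}]
If $v_r(\be)>v_b(\be)$ for some $\be$, then red eventually leads in this direction, so $R$ is infinite. Otherwise, let $\be$ be favorable. If $\theta_r(\be)=\infty$, Lemma~\ref{lem:sat} gives $M_n^{(r)}\ge vn-\theta_b^{-1}\log n$ for all large $n$. By Lemma~\ref{lem:max}, red then leads infinitely often.

Now let $\be$ be regular for both colors, and put $\tau:=\theta_r(\be)/\theta_b(\be)$. Condition~\eqref{eq:crit} says that
\[
s:=d-\rho-\beta(1-\tau)\ge0 .
\]
Take $\calC$ and $a_0$ from Lemma~\ref{lem:contact}. On $\calC$, put $\tau_x:=\gamma_x^r/\gamma_x^b$, which equals $\tau$ on the axis. Let $\Gamma$ be the set of large $x\in\calC\cap L_r$ with $h(x)\le a_0$, and define
\[
\ell(x):=\frac{\beta\log|x|-3\log\log|x|}{\gamma^b_x}-h(x).
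\]
The red series in Proposition~\ref{prop:early}(b) is at least
\[
c\sum_{x\in\Gamma}|x|^{-\beta(1-\tau_x)}(\log|x|)^{-3\tau_x}.
\]
If $s>0$ and $\calC$ is narrow, the contribution of the shell $2^j\le|x|<2^{j+1}$ tends to infinity with $j$. If $s=0$, then $\rho=(d-2)/2+\beta\tau$. Lemma~\ref{lem:contact} then gives $\tau\le1/(d+2)\le1/3$, and also $\tau_x=\tau+O(|x|^{-1/D})$ on $\Gamma$. So the shell contributes at least $cj^{-3\tau}\ge c/j$. In both cases the series diverges, and almost surely $T_r(x)\le\|x\|_r+\ell(x)$ for infinitely many $x\in\Gamma$.

These sites depend only on red. Proposition~\ref{prop:early}(a) for blue gives
\[
\P\big(T_b(x)\le\|x\|_r+\ell(x)\big)\le C/\log|x|\longrightarrow0 .
\]
Conditioning on red, we conclude that almost surely infinitely many of them satisfy $T_r(x)<T_b(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
If the shape is not a polytope, then it differs from $\conv K_r$, so a non-empty open set of directions is regular for red. There $v$ is nowhere locally linear, by positive curvature. At directions saturated for blue, $v$ agrees with the piecewise linear support function of $\conv K_b$. Hence some direction is regular for both colors. It has $\rho=0$, so the right-hand side of~\eqref{eq:crit} is at most zero, and Theorem~\ref{thm:coex} applies to both colors.

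If the shape is a polytope, then all directions are saturated, and $\mu_r,\mu_b\ge1$ at each vertex. Every facet therefore has mass at least $2$ for both colors. Choose facets with outer normals $\be,\be'$ such that $\ip\bb\be<0<\ip\bb{\be'}$. With positive probability, red has an infinite line of descent with all steps in $F_r(\be)$. Then $M_n^{(r)}=v(\be)n$ for all $n$, whereas $\max_{k\le n}M_k^{(b)}\le v(\be)n+\ip\bb\be$. So $R$ is infinite. The corresponding event for blue in direction $\be'$ is independent of this one.
\end{proof}

We turn to the supporting results, starting with a second-moment bound.

\begin{lem}\label{lem:second}
Let $\calP$ be a finite set of paths from the origin, and let $Z$ count the particles whose ancestral path lies in $\calP$. Suppose that for $k\le n$, given $\calF_k$, each particle of generation $k$ has in expectation at most $G(k,n)$ counted descendants in generations $n$ or later, itself included. If $\sum_{k\le n}G(k,n)\le\overline G$ for every path length $n$ in $\calP$, then
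\[
\E[Z^2]\le C\,\overline G\,\E[Z]\qquad\text{and}\qquad\P(Z>0)\ge c\,\E[Z]/\overline G .
\]
\end{lem}
\begin{proof}
Let $Z_n$ be the contribution of generation $n$. By symmetry, it suffices to bound the number of counted pairs $(u,u')$ with $n=|u|\le|u'|$. Pairs in which $u'$ equals or descends from $u$ contribute at most $G(n,n)\E[Z_n]$. In any other pair, the ancestors of $u$ and $u'$ in some generation $k\le n$ are distinct siblings. Fix their parent, and let $\phi(z)$ be the expected contribution to $Z_n$ of a child with displacement $z$. This parent produces in expectation at most
\[
\E[N^2]\,G(k,n)\max_{z\in K}\phi(z)\le C\,G(k,n)\sum_z\mu(z)\phi(z)
\]
such pairs, because $K$ is finite. Summing over the parents gives $CG(k,n)\E[Z_n]$. Now sum over $k$ and $n$, and use the Cauchy--Schwarz inequality.
\end{proof}

Fix a regular cone. For $x$ in it, let $(S_k)$ be, under $\P_x$, the random walk with step law $\mu(z)\e^{\ip{\lambda_x}z-\gamma_x}$. Its drift is $x/\|x\|$. Put $\overline S_k:=S_k-kx/\|x\|$ and $V_k:=\gamma_xk-\ip{\lambda_x}{S_k}=-\ip{\lambda_x}{\overline S_k}$. The many-to-one formula states that the expected number of particles of generation $n$ with path in a set $\calE$ is $\E_x[\e^{V_n};\calE]$. On $\{S_n=x\}$ we have $V_n=\gamma_x(n-\|x\|)$.

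Let $p$ be the index in $L$ of the group $L'$ generated by $K-K$, and fix $z_0\in K$. Call $n$ {\em admissible} for $z\in L$ if $z-nz_0\in L'$. One of any $p$ consecutive integers is admissible. The step laws form a compact family with common support $K$, so the local limit theorem and the Berry--Esseen theorem hold uniformly in $x$. Thus
\begin{equation}\label{eq:llt}
\P_x(S_n=z)\le Cn^{-d/2},\qquad\P_x(V_n\in[t,t+1])\le Cn^{-1/2},
\end{equation}
and $\P_x(S_n=z)\ge c_Dn^{-d/2}$ if $n$ is large and admissible for $z$, and $|z-nx/\|x\||\le D\sqrt n$.

The following estimates are of a familiar type. We include a proof because we need uniformity in $x$.

\begin{lem}\label{lem:ballot}
The following hold uniformly for $x$ in a regular cone.
\begin{enumerate}[label=(\alph*)]
\item For $a,a'\ge0$, let $\calE$ be the event that $V_k\ge-a$ and $V_{n-k}\ge V_n-a'$ for all $k\le n/3$. Then
\[
\P_x(\calE,\,S_n=z)\le C(1+a)(1+a')n^{-\beta},\qquad\P_x(\calE,\,V_n\in[t,t+1])\le C(1+a)(1+a')n^{-3/2}.
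\]
\item There is $C_0$ such that, with $f(k):=k^{1/10}-C_0$, the following holds for every $A>0$. If $x\in L$ is large and $n$ is admissible for $x$ with $0\le n-\|x\|\le A\log|x|$, then
\begin{equation}\label{eq:good}
\P_x\big(S_n=x,\ V_k\ge f(k)\text{ and }V_{n-k}\ge V_n+f(k)\text{ for all }k\le n/2\big)\ge cn^{-\beta}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(a) The walk $V$ is centered, with bounded steps and variance bounded below. By optional stopping, it leaves $[-a,\sqrt n]$ at the top with probability at most $C(1+a)/\sqrt n$, and the exit time has mean at most $C(1+a)\sqrt n$. Hence
\begin{equation}\label{eq:stay}
\P_x\big(\min_{k\le n}V_k\ge-a\big)\le C(1+a)/\sqrt n ,
\end{equation}
and the same holds for $-V$. Apply this to the first and the last third of the steps, and~\eqref{eq:llt} to the rest.

(b) Put $m=\lfloor n/3\rfloor$. We first show that, for suitable $C_0$ and $D$,
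\begin{equation}\label{eq:third}
\P_x\big(V_k\ge f(k)\text{ for all }k\le m,\ V_m\ge\sqrt m/D,\ |\overline S_m|\le D\sqrt m\big)\ge c/\sqrt m .
\end{equation}
Let $\zeta$ be the first time at which $V<-1$, and put $Q(\cdot):=\E_x[(1+V_m)\mathbf 1\{\zeta>m\};\,\cdot\,]$. By optional stopping, $Q$ has mass at least one. By~\eqref{eq:stay},
\[
Q(V_m<\sqrt m/D)\le C/D+C/\sqrt m,\qquad Q(|\overline S_m|>D\sqrt m)\le\frac{C\,\E_x[|\overline S_{m\wedge\zeta}|^2]}{D\sqrt m}\le\frac{C\,\E_x[m\wedge\zeta]}{D\sqrt m}\le\frac CD .
\]
Optional stopping after time $k$ and part (a) give, for $1\le k\le m$,
\[
Q(V_k<k^{1/10})\le Ck^{1/10}\,\P_x(\zeta>k,\ V_k<k^{1/10})\le Ck^{-6/5}.
\]
Choose $D$ and $k_0$ so that these bad events, for $k\ge k_0$, have total $Q$-mass at most $1/2$ for large $m$. Off these events we have $1+V_m\le CD\sqrt m$, and~\eqref{eq:third} follows with $C_0=k_0^{1/10}+1$.

Impose~\eqref{eq:third} on the first $m$ steps, and its analogue for $V_{n-k}-V_n$ on the last $m$ steps. By the local limit theorem, the remaining $n'=n-2m$ steps produce $S_n=x$ with conditional probability at least $cn^{-d/2}$. They then join two values of $V$ that are at least $\sqrt m/D$. As $V_n=O(\log n)$, it suffices that they stay above the chord minus $\sqrt m/(2D)$ with conditional probability bounded below.

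Let $X_i$, $0\le i\le n'$, be the deviation from the chord, extended periodically, and fix $\delta>0$. The increments of $X$ are bounded and exchangeable with sum zero, so $X_i/(n'-i)$, $i<n'$, is a martingale. By Azuma's inequality, $X$ oscillates by more than $\delta\sqrt{n'}$ on a given window of length $2\eps n'$ with probability at most $2\e^{-c\delta^2/\eps}$. Hence, for small $\eps$ and with probability at least $1/2$, at least $\eps n'$ indices $i$ in a period satisfy $X_i\le\min X+\delta\sqrt{n'}$. Cyclic shifts of the increments preserve the law, so
\[
\P\big(\min X\ge-\delta\sqrt{n'}\big)=\frac1{n'}\,\E\big[\#\{1\le i\le n'\colon X_i\le\min X+\delta\sqrt{n'}\}\big]\ge\eps/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:early}]
(a) Put $a=(d+1)\log|x|$. By~\eqref{eq:mart}, outside an event of probability $|x|^{-d-1}$, the quantity $V$ stays above $-a$ along all lines of descent. A visit to $x$ at time $n$ then requires $n\ge\|x\|-C\log|x|$. For such $n\le\|x\|+\ell$, Lemma~\ref{lem:ballot}(a) bounds the expected number of these visits by $C(\log|x|)^2|x|^{-\beta}\e^{\gamma_x(n-\|x\|)}$. Now sum over $n$.

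(b) We first prove that, for every finite set $\Gamma$ of large points of $\calC\cap L$ and all $0\le\ell(x)\le A\log|x|$,
\begin{equation}\label{eq:hit}
\P\big(\exists x\in\Gamma\colon T(x)\le\|x\|+\ell(x)+p\big)\ge c\min\Big\{1,\sum_{x\in\Gamma}|x|^{-\beta}\e^{\gamma_x\ell(x)}\Big\},
\end{equation}
where $c$ depends only on $\calC$, $A$ and the offspring law. Let $n_x\in[\|x\|+\ell(x),\|x\|+\ell(x)+p)$ be admissible for $x$. Put
\[
V_x^*:=\gamma_x(n_x-\|x\|),\qquad I_x:=n_x^{-\beta}\e^{V_x^*},\qquad I:=\sum_{x\in\Gamma}I_x .
\]
Then $I$ is comparable to the sum in~\eqref{eq:hit}. Let $\calP$ consist of the paths of length $n_x$ that satisfy the event in~\eqref{eq:good}, for some $x\in\Gamma$. Lemma~\ref{lem:ballot}(b) gives $\E[Z]\ge cI$.

Fix a particle of generation $k\le n$ and a target $x$ with $j:=n_x-k\ge n-k$. Let $t$ be the particle's value of $V$, computed with $\lambda_x$. If $k\le n_x/2$, the particle has no counted descendant at $x$ unless $t\ge f(k)$. In that case, by Lemma~\ref{lem:ballot}(a), their expected number is at most
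\[
C\e^{V_x^*-t}(1+C_0+t)\,j^{-\beta}\le CI_x\e^{-f(k)/2}.
\]
If $k>n_x/2$, we need $t\ge V_x^*+f(j)$, and the expected number is at most $\e^{V_x^*-t}\le\e^{-f(j)}$. For each $j$, at most $C(1+j)^d$ targets are within reach. We may thus take
\[
G(k,n)=CI\e^{-f(k)/2}+C\sum_{j\ge n-k}(1+j)^d\e^{-f(j)},
\]
whose sum over $k\le n$ is at most $C(I+1)$. Lemma~\ref{lem:second} now gives~\eqref{eq:hit}.

Let $\calE$ be the event in (b). Condition on $\calF_m$ and pick a particle of generation $m$, at $z$ say. Apply~\eqref{eq:hit} to its descendants, in a slightly larger cone, with targets $x-z$ and delays $\ell(x)-m-p-\|{-z}\|$. These delays are non-negative for large $x$, and each tail of the series still diverges. Hence $\P(\calE\mid\calF_m)\ge c$, with $c$ independent of $m$ and $z$. L\'evy's zero--one law gives $\P(\calE)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
(a) The descendants that use only steps in $F(\be)$ form a Galton--Watson process with mean at least one and finite variance. It survives $n$ generations with probability at least $c/n$. Apply this to the $n^2$ particles of smallest lag in generation $k$, if there are that many. The probability that none has a descendant of the same lag in generation $n$ is at most $\e^{-cn}$. Sum over $k\le n$ and over $n$.

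(b) Let $C_1$ bound the increase of the lag in one step. The expected number of particles of generation $m$ with exactly one step outside $F(\be)$ is at least $cm$. Iterating this selection in blocks of length $m$ gives a Galton--Watson process with finite variance. For large $m$, with positive probability it has at least $(cm/2)^i$ members at level $i$ for all large $i$. By~\eqref{eq:growth}, almost surely some particle starts such a process. Since every particle has a child, generation $k$ then has at least $(cm/2)^{k/m-O(1)}$ particles of lag at most $C_1k/m+O(1)$. Take $D=\eps m/(2C_1)$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contact}]
For $d=1$ we have $h=0$ on $\calC$ and $\rho=0$, so let $d\ge2$. For a unit vector $\omega$ near $\omega_0:=y/|y|$, let $\be_i(\omega)$ be the outer normal of $\calA_i$ at $\omega/\|\omega\|_i$. Both maps are local diffeomorphisms sending $\omega_0$ to $\be$. The maximum in $\|\omega\|_i=\max_{\be'}\ip\omega{\be'}/v_i(\be')$ is attained at $\be_i(\omega)$, and therefore
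\begin{equation}\label{eq:gh}
c\,g(\be_b(\omega))\le h(\omega)\le C\,g(\be_r(\omega)).
\end{equation}
So~\eqref{eq:rho} also holds for $h$ near $\omega_0$. The function $h$ is homogeneous and Lipschitz, so rounding to $L_r$ changes it by $O(1)$. Both bounds on $\nu_\calC$ follow by comparing lattice points with volumes in a slightly smaller or larger cone.

Since $g\ge0$, its gradient vanishes at its zeros. Thus $g\le C\eps$ within distance $\sqrt\eps$ of any zero near $\be$, which gives $\rho\le(d-1)/2$. If $\be$ is not an isolated zero, the curve selection lemma provides an analytic arc of zeros in every neighborhood of $\be$. The tube of radius $\sqrt\eps$ around this arc gives $\rho\le(d-2)/2$. If $\be$ is isolated, the {\L}ojasiewicz inequality~\cite{BM88} gives $g(\be')\ge c|\be'-\be|^D$ near $\be$, and we conclude by~\eqref{eq:gh}.
\end{proof}

\subsection{Proofs for non-coexistence}
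Here we must show that blue leaves no holes for red to fill. Again we state the supporting results first.

\begin{prop}[Late arrivals]\label{prop:late}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There are constants $A,C$ such that almost surely, for all large $x\in L$, every set of at least $|x|^A$ particles of one generation $k\le|x|$ contains a particle $u$ with $T(x)\le k+\|x-S_u\|+C$. Moreover, almost surely $T(x)\le\|x\|+C\log|x|$ for all large $x\in L$.
\item If $\calC$ is a regular cone and $\eps>0$, then almost surely $T(x)\le\|x\|+(\beta/\gamma_x+\eps)\log|x|$ for all large $x\in\calC\cap L$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:flat}
Let $\calA_r\subseteq\calA_b$, and let $\be$ be a contact direction that is regular for red and saturated for blue. Then $\nu_\calC(n,A\log n)\le n^{(d+1)/2+o(1)}$ for every $A>0$ and every sufficiently narrow cone $\calC$ around $y_r(\be)$.
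\end{lem}

For a vertex $z$ of $\conv K$ with $\mu(z)\ge1$, call a step different from $z$ a {\em detour}. Put $\chi(n):=\lfloor\log_2\log n\rfloor$ if $\mu(z)=1$, and $\chi(n):=0$ otherwise. A word $\bw$ of detours has length $|\bw|$ and sum $\Sigma\bw$. The next lemma is a version of Bramson's estimates~\cite{Bra78} that is uniform in the word.

\begin{lem}\label{lem:vertex}
Assume independent steps, and let $A,\eps>0$. There is $C$ such that each of the following holds with probability at least $1-\eps$.
\begin{enumerate}[label=(\alph*)]
\item If $\mu(z)=1$ and the BRW starts from $Y\ge2$ particles, then every particle of every generation $n\ge3$ has made at least $\chi(n)-\log_2\log Y-C$ detours. The constant does not depend on $Y$.
\item For all large $n$ and every word $\bw$ of $\chi(n)$ detours, there are $0\le t\le C\sqrt n$, a generation $k$ and a site $x'$ such that $|k-t-|\bw||+|x'-tz-\Sigma\bw|\le C$ and at least $n^A$ particles of generation $k$ are at $x'$.
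\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:noncoex}]
Let $y\in\partial\calA_r\cap\partial\calA_b$, and let $\be$ be an outer normal of $\calA_b$ at $y$. Then $\be$ is a contact direction. By assumption it is regular for red, so $y=y_r(\be)$. Put
\[
(\tau,\rho):=\big(\theta_r(\be)/\theta_b(\be),\,\rho(\be)\big)\ \text{ if }\theta_b(\be)<\infty,\qquad(\tau,\rho):=\big(0,\,(d-1)/2\big)\ \text{ otherwise}.
\]
In both cases there is $\eps>0$ with
\begin{equation}\label{eq:neg}
d-\rho-\beta(1-\tau)+\eps<0 .
\end{equation}
We claim that, in a narrow cone $\calC$ around $y$, almost surely for all large $x$,
\begin{equation}\label{eq:blue}
T_b(x)\le\|x\|_r+\frac{\beta\tau+\eps}{\gamma_x^r}\log|x| .
\end{equation}
If $\theta_b(\be)<\infty$, this follows from Proposition~\ref{prop:late}(b). Otherwise, fix $\eps'>0$. Lemma~\ref{lem:sat}(b) and Proposition~\ref{prop:late}(a) give a blue particle $u$ of generation $k=\lceil D\log|x|\rceil$, with lag at most $\eps'\log|x|+C$, such that
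\[
T_b(x)\le k+\|x-S_u\|_b+C\le k+\|x-S_u\|_r+C .
\]
The gradient of $\|\cdot\|_r$ is continuous near the ray through $y$ and equals $\be/v$ on it. So for any $\eta>0$, if $\calC$ is narrow enough, the right-hand side is at most
\[
\|x\|_r+k-\ip{S_u}\be/v+\eta k+C\le\|x\|_r+(\eps'/v+\eta D)\log|x|+C' .
\]
Choosing first $\eps'$ and then $\eta$ small proves~\eqref{eq:blue}.

By~\eqref{eq:blue} and Proposition~\ref{prop:late}(a), every large $x\in R\cap\calC$ satisfies $T_r(x)\le\|x\|_r+\ell(x)$, where
\[
\ell(x):=\min\Big\{\frac{\beta\tau+\eps}{\gamma_x^r}\log|x|,\ C\log|x|-h(x)\Big\}.
\]
We bound the probabilities of these events by Proposition~\ref{prop:early}(a). The terms $|x|^{-d-1}$ are summable. So are the remaining terms with $h(x)>A\log|x|$, if $A$ is large. By Lemmas~\ref{lem:contact} and~\ref{lem:flat}, the other terms in the shell $n\le|x|<2n$ contribute at most $n^{d-\rho-\beta(1-\tau)+\eps+o(1)}$. By~\eqref{eq:neg}, this is summable over dyadic $n$. Hence $R\cap\calC$ is almost surely finite.

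The interiors of finitely many such cones cover $\partial\calA_r\cap\partial\calA_b$, and outside them $h(x)\ge c|x|$. We have $\|x\|_r=\sup_\lambda\ip\lambda x/\kappa_r(\lambda)$. Applying~\eqref{eq:mart} to finitely many $\lambda$ at a time therefore shows that almost surely $T_r(x)\ge\|x\|_r-o(|x|)$. With Proposition~\ref{prop:late}(a), we get $T_b(x)<T_r(x)$ for all large $x$ outside the cones. Thus $R$ is finite. Since blue visits every site, $B$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that $\Delta_r(\be)<\Delta_b(\be)$, where $\be$ exposes $z$. Then $\mu_b(z)=1$. Apply Lemma~\ref{lem:vertex}(a) to blue. Apply Lemma~\ref{lem:vertex}(b) to red, with a word that repeats a detour of minimal lag, and then Lemma~\ref{lem:sat}(a). With probability at least $1-2\eps$, for all large $n$,
\[
\max_{k\le n}M_k^{(b)}\le vn-\Delta_b(\be)\log_2\log n+C\qquad\text{and}\qquad M_n^{(r)}\ge vn-\Delta_r(\be)\log_2\log n-C .
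\]
As $\eps$ is arbitrary, $R$ is almost surely infinite.

Conversely, suppose that $\Delta_r\ge\Delta_b$ in every direction that exposes a vertex. Let $z$ be a vertex with $\mu_b(z)=1$. Then $\mu_r(z)=1$, and every red detour $z''$ satisfies
\begin{equation}\label{eq:dom}
z''-z\in\Big\{\sum_{z'\in K_b\setminus\{z\}}a_{z'}(z'-z)\colon a_{z'}\ge0,\ \sum_{z'}a_{z'}\ge1\Big\}.
\end{equation}
Indeed, otherwise some direction $\be$ strictly separates $z''-z$ from this closed convex set. Then $\ip{z'-z}\be\le0$ for all $z'\in K_b$. Since $z''\in\conv K_b$, we get $\max_{z'\neq z}\ip{z'-z}\be<\ip{z''-z}\be\le0$. So $\be$ exposes $z$ and $\Delta_r(\be)<\Delta_b(\be)$, a contradiction.

We now hold red back. Fix a closed path with steps in $K_r$, a large multiple $m$ of its length, and $N_0\ge2$ with $\P(N_r=N_0)>0$. With positive probability, during the first $m$ generations all red particles have $N_0$ children and run repeatedly along this path. At time $m$ there are then $Y=N_0^m$ red particles, all at the origin. With conditional probability at least $1/2$, Lemma~\ref{lem:vertex}(a) holds for their descendants and Lemma~\ref{lem:vertex}(b) holds for blue, at all relevant vertices. We use the latter with exponent $A+1$, where $A$ is from Proposition~\ref{prop:late}(a). The constants do not depend on $m$. We show that $R$ is almost surely finite on this event.

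Let $x$ be large and $T_r(x)=m+n<\infty$. Since $K_r\subseteq\calA$, we have $n\ge\|x\|$. By Proposition~\ref{prop:late}(a), we may assume that $n\le2\|x\|$. Write each of the last $n$ steps of a red path to $x$ as a convex combination of vertices. Some vertex $z$ receives total weight at least $cn$.

If $\mu_b(z)>1$, let $\bw$ be the empty word. Otherwise, select $j$ detours among these steps, with $\chi(n)-C\log m\le j\le\chi(n)$. By~\eqref{eq:dom}, their sum is $jz+\sum a_{z'}(z'-z)$ with $a_{z'}\ge0$ and $j\le\sum a_{z'}\le Cj$. Let $\bw$ be a word of blue detours that uses each $z'$ at most $a_{z'}$ times and has $j-|K_b|\le|\bw|\le j$. In both cases, for $0\le t\le C\sqrt n$, the vector $x-tz-\Sigma\bw$ is a non-negative combination of points of $\calA$ with total weight $n-t-|\bw|$. Hence
\[
\|x-tz-\Sigma\bw\|\le n-t-|\bw| .
\]
Add at most $C\log m$ letters to $\bw$ to reach the length required in Lemma~\ref{lem:vertex}(b). We obtain at least $|x|^A$ blue particles at a site $x'$, in a generation $k\le|x|$, with $k+\|x-x'\|\le n+C\log m$. Proposition~\ref{prop:late}(a) yields $T_b(x)\le n+C\log m$. This is less than $T_r(x)$ if $m$ was chosen large enough.
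\end{proof}

It remains to prove the supporting results.

\begin{proof}[Proof of Proposition~\ref{prop:late}]
(a) We first show that, in all directions,
\begin{equation}\label{eq:types}
\P(T(x)\le\|x\|+C)\ge c(1+|x|)^{-C}\qquad\text{for all }x\in L .
\end{equation}
We may assume that $x$ is large. For a probability vector $q$ on $K$, put $H(q):=\sum_zq(z)\log(\mu(z)/q(z))$. By the Gibbs variational principle, $\calA$ is the set of means of those $q$ with $H(q)\ge0$. Choose such a $q$ with mean $x/\|x\|$, and put
\[
n_z:=\lfloor\|x\|q(z)\rfloor,\qquad n:=\sum_zn_z\le\|x\|,\qquad q'(z):=n_z/n,\qquad H:=H(q').
\]
Since $|q'-q|\le C/n$, we have $nH\ge-C\log n$. The point $\sum_zn_zz$ is within bounded distance of $x$, so it suffices to reach it at time $n$ with probability at least $cn^{-C}$.

For a path with steps $z_1,z_2,\dots$, put $U_k:=\sum_{i\le k}\log(\mu(z_i)/q'(z_i))$. Let $\calP$ consist of the paths that use each step $z$ exactly $n_z$ times and satisfy $U_k\ge kH$ for all $k\le n$. All paths with these step counts have $U_n=nH$, and each has a cyclic shift in $\calP$. For i.i.d.\ steps of law $q'$, these counts are the most likely ones, so they have probability at least $(n+1)^{-|K|}$. Therefore $\E[Z]\ge\e^{nH}(n+1)^{-|K|-1}$. In Lemma~\ref{lem:second} we can take $G(k,n)=\e^{(n-k)H}\le\max\{1,\e^{nH}\}$. This proves~\eqref{eq:types}.

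A set of $|x|^A$ particles of generation $k\le|x|$ has at least $c|x|^{A-d}$ members at some site $x'$. By~\eqref{eq:types}, for given $k$ and $x'$, the probability that $x'$ carries this many particles and $T(x)>k+\|x-x'\|+C$ is at most $\exp(-c|x|^{A-d-C})$. For large $A$, this is summable over $k$, $x'$ and $x$. The second assertion follows from the first and~\eqref{eq:growth}, with $k$ a large multiple of $\log|x|$.

(b) Put $k=\lceil\delta\log|x|\rceil$. Apply~\eqref{eq:hit}, with the single target $x-S_u$, to each particle $u$ of generation $k$. Since $|S_u|\le Ck$, each has with probability at least $c$ a descendant that visits $x$ by time $\|x\|+(\beta/\gamma_x+C\delta)\log|x|$. The probability that there are at least $\e^{ck}$ such particles and all of them fail is at most $\exp(-c|x|^{c\delta})$. We conclude by~\eqref{eq:growth} and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
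The case $d=1$ is trivial. Put $y=y_r(\be)$. It suffices to prove that $h(\tilde y)\ge c|\tilde y-y|^2$ for $\tilde y\in\partial\calA_r$ near $y$, and then to count lattice points as in Lemma~\ref{lem:contact}.

Extend $v_r$ and $v_b$ homogeneously. For $\eta\perp\be$, put
\[
\psi_i(\eta):=v_i(\be+\eta)-\ip y{\be+\eta},\qquad\phi(\eta):=\log\sum_{z\in F_b(\be)}\mu_b(z)\e^{\ip\eta{z-y}} .
\]
Near zero we have $\psi_b(\eta)\ge\psi_r(\eta)\asymp|\eta|^2$. Moreover,
\begin{equation}\label{eq:psi}
\psi_b(\eta)=\inf_{\theta>0}\frac1\theta\log\sum_{z\in K_b}\mu_b(z)\e^{\theta\ip{\be+\eta}{z-y}} .
\end{equation}
Let $\eta\ne0$. If $\phi(\eta)\le0$, then~\eqref{eq:psi} gives $\psi_b(\eta/\theta)\le C\e^{-c\theta}$ for large $\theta$. If $\ip\eta{z-y}\le0$ for all $z\in F_b(\be)$, then $\psi_b(t\eta)\le0$ for small $t>0$. Both contradict the quadratic lower bound. So $\phi$ is positive away from zero, grows linearly, and has a positive definite Hessian. It follows that $\phi(\eta)\ge c\min\{|\eta|,|\eta|^2\}$.

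Fix a large $D$. For $\theta\ge D$, the expression in~\eqref{eq:psi} is at least $\phi(\theta\eta)/\theta\ge c\min\{|\eta|,D|\eta|^2\}$. For $\theta\le D$, it is at least $c_D-C|\eta|$ with $c_D>0$, because $\mu_b(F_b(\be))\ge1$ and $K_b\ne F_b(\be)$. Thus $\psi_b(\eta)\ge cD|\eta|^2$ for small $\eta$. Taking $D$ large, we obtain $g(\be')\ge c|\be'-\be|^2$ near $\be$.

Let $\tilde\be$ be the red normal at $\tilde y$, and let $\be'$ be a blue normal at $\tilde y/\|\tilde y\|_b$. Every blue normal at $y$ is also a red normal, so $\be'\to\be$ as $\tilde y\to y$. By the positive curvature of $\partial\calA_r$,
\[
v_b(\be')\,h(\tilde y)=g(\be')+\big(v_r(\be')-\ip{\tilde y}{\be'}\big)\ge c|\be'-\be|^2+c|\be'-\tilde\be|^2\ge c'|\tilde y-y|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
(a) The {\em cluster} of a particle consists of itself and its descendants reached without further detours. It is a critical Galton--Watson tree with finite variance, and the variance is non-zero because the steps are independent. Let $X$ count the members of $Y$ independent clusters, together with their children. By Kolmogorov's estimate, some cluster reaches depth $s$ with probability at most $CY/s$. The depths below $s$ contribute at most $CYs$ to $\E[X]$. Hence $\P(X>s^2)\le CY/s$.

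Let $X_j$ be this count for the clusters that consist of particles with exactly $j$ detours. There are at most $X_{j-1}$ such clusters, where $X_{-1}:=Y$. So with probability at least $1-C/D$, we have $X_j\le(D2^jX_{j-1})^2$ for all $j\ge0$, and therefore $\log X_j\le C_D2^j\log Y$. A particle of generation $n$ with $j$ detours has $n\le X_0+\dots+X_j$, and the claim follows.

(b) By~\eqref{eq:growth} and the pigeonhole principle, we may start from an arbitrarily large fixed number of particles at one site, at the cost of increasing $C$. If $\mu(z)>1$, Doob's inequality shows that, with probability close to one, at least $\mu(z)^t$ particles of each generation $t$ have made no detour. Take $t$ to be a large multiple of $\log n$.

Now let $\mu(z)=1$. A {\em stage} of length $t$ with detour $z'$ starts from $Y$ particles at one site. It retains those descendants, $t$ generations later, that made one step $z'$ and $t-1$ steps $z$. They again occupy one site. For a single ancestor, their number has mean $t\mu(z')$ and, by Lemma~\ref{lem:second}, second moment at most $Ct^3$. By Chebyshev's inequality, the stage yields at least $c_0tY$ particles, except with probability $Ct/Y$.

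Take a large integer $D\ge1/c_0$ and put
\[
t_j:=D^{2^j+2},\qquad Y_j:=D^{j+1}t_j,\qquad\text{so that}\qquad Y_{j+1}\le c_0t_jY_j .
\]
Start from $Y_0$ particles. For every $j$ and every word of $j$ detours, run stages of lengths $t_0,\dots,t_{j-1}$ with these detours. Then run $i_0:=\lceil4A\rceil+1$ further stages of length $t_j$ with a fixed detour. If its predecessors succeeded, a stage of length $t_j$ starts from at least $Y_j$ particles, so it fails with probability at most $CD^{-j-1}$. There are at most $(|K|+i_0)|K|^j$ distinct stages of this length. For large $D$, all stages therefore succeed with probability close to one.

Given $n$, take the largest $j$ with $t_j\le\sqrt n$. Then $t_j\ge n^{1/4}$ and $\chi(n)-C\le j\le\chi(n)$. The stages for the first $j$ letters of $\bw$ take time at most $C\sqrt n$ and end with at least $(c_0n^{1/4})^{i_0}\ge n^A$ particles at one site.
\end{proof}

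\end{document}
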